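# A short proof of the Weyl symbol formula for dual pairs with a compact member

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKee, Pasquale and Przebinda expressed the Weyl symbols of the isotypic projections of the Weil representation, for a dual pair with a compact member, in terms of orbital integrals. We prove their formula without harmonic analysis on the noncompact member. One Fresnel estimate gives all the regularity and integrability that the formula requires. We also give a short proof of their dilation limit theorem and its wave front set corollary.

## 1. Introduction

Let $(G,G')$ be one of the dual pairs $(O_d,Sp_{2l'}(\mathbb R))$, $(U_d,U_{p,q})$, $(Sp_d,O^*_{2l'})$. Let $l,l'$ be the ranks of $G,G'$. The main theorem of [1] (Theorem 40 for $l\le l'$, Theorem 43 for $l>l'$) computes the Weyl symbol of the projection onto a $\widetilde G$-isotypic component of the Weil representation. The completed version, which treats both components of $O_d$ and gives further applications, is [3]. It relies on the analysis of orbital integrals in [2] and [5]. I know of no other proof.

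The main difficulty is that, for $l\le l'$, the formula differentiates an orbital integral on its singular hyperplanes. The existence of these derivatives is Theorem 17 of [1] and the subject of [2]. The proof in [1] uses Schwarz's theorem on smooth invariants, Harish-Chandra's theory of orbital integrals on $\mathfrak g'$, limit formulas for singular orbits, a lemma of Wallach on distributions with nilpotent support, and a reduction to rank one by slices. For $l>l'$, Harish-Chandra's theory supplies the necessary integrability.

**What is new** is the following proof, which needs none of that machinery.

1. For $l\le l'$ we *construct* the orbital integral as an inverse Fourier transform. Its differentiability is then immediate (§4).
2. For $l>l'$ integrability reduces to the case $l=l'$, and the formula is a block triangular determinant (§6).
3. The second component of $O_d$ is covered by the same computation for $O_{d-1}$. So the support hypothesis of [1] is not needed.
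4. The dilation limit ([1, Theorem 44], [4]) follows from positivity, without slices or a case-by-case evaluation of the constant (§7).

The main theorem uses three classical inputs: Mehler's formula [7], Weyl's character and integration formulas [8], and Harish-Chandra's integral over a *compact* group [9].

The Cayley substitution and the one-variable rational functions are those of [1]. The Fresnel estimate also occurs there (Lemma 37), but only to justify convergence after regularity has been proved by other means. Recovering eigenvalue densities by Fourier inversion is familiar in random matrix theory as the derivative principle [10].

## 2. Notation and statement

The letter $c$ denotes a nonzero constant, independent of test functions and variables, which may change at each occurrence. Put $\langle x\rangle=(1+x^2)^{1/2}$.

### The pair

Let $\mathbb D=\mathbb R,\mathbb C$ or $\mathbb H$. Let $W=M_{d,d'}(\mathbb D)$, of real dimension $2n$, with inner product $(v,w)=\operatorname{Re}\operatorname{tr}(vw^*)$. Here $d'=2l'$ if $\mathbb D=\mathbb R$, and $d'=l'$ otherwise.

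Fix $\Omega\in M_{d'}(\mathbb D)$ with $\Omega^*=-\Omega=\Omega^{-1}$. For $\mathbb D=\mathbb C$ take $\Omega=i\operatorname{diag}(1_p,-1_q)$. Put $Jw=w\Omega$ and $\langle v,w\rangle=(v,Jw)$. The group $G=U_d(\mathbb D)$ acts on $W$ on the left, and $G'=\{g':g'\Omega g'^*=\Omega\}$ acts on the right.

Let $J_1,\dots,J_l$ be the standard basis of a Cartan subalgebra $\mathfrak h\subset\mathfrak g$. Thus $J_j=iE_{jj}$, or $J_j=E_{2j,2j-1}-E_{2j-1,2j}$ if $\mathbb D=\mathbb R$. Identify $\mathfrak h$ with $\mathbb R^l$. Let $X\cdot Y$ be the multiple of the trace form on $\mathfrak g$ making this basis orthonormal. Define the moment map by
$$X\cdot\tau(w)=\tfrac\pi2\langle Xw,w\rangle .$$
Then $\tau(w)$ is a fixed positive multiple of $w\Omega w^*$.

On $W_j=J_jW$, the operator $J_j$ equals $J$ and $-J$ on complementary subspaces. Their complex dimensions $(n_+,n_-)$ are $(p,q)$ if $\mathbb D=\mathbb C$, and $(l',l')$ otherwise. Put $N=n_++n_-$.

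### The distribution

Let $\Gamma$ be the natural action of $U(W,J)$ on Fock space, the completion of the symmetric algebra $\operatorname{Sym}(W)$ of the complex space $(W,J)$. The Weil representation restricts to $\widetilde G$ as $\det_J^{1/2}\otimes\Gamma$. A genuine irreducible representation of $\widetilde G$ has the form $\Pi=\det_J^{1/2}\otimes\sigma$ with $\sigma\in\widehat G$.

For $g\in U(W,J)$ and $V=(g-1)W$, set
$$T_g(\phi)=\frac1{\det_J(1-g|_V)}\int_V e^{\frac{i\pi}2\langle (g+1)(g-1)^{-1}v,\,v\rangle}\phi(v)\,dv. \tag{1}$$
Mehler's formula says that $\Gamma(g)$ has Weyl symbol $2^nT_{-g}(2w)$. In [1] the distributions $\det_J^{1/2}(\tilde g)\,T_g$ serve as the definition of the Weil representation. For $\phi\in\mathcal S(W)$ the function $g\mapsto T_g(\phi)$ is continuous, since Schwartz symbols give trace class operators.

The distribution called $T(\check\Theta_\Pi)$ in [1] is
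$$f_\Pi=\int_G\operatorname{tr}\sigma(g)\,T_{g^{-1}}\,dg. \tag{2}$$
The $\Pi$-isotypic projection $P$ therefore has Weyl symbol $2^n\operatorname{tr}\sigma(-1)f_\Pi(2w)$. Since $f_\Pi$ is $G\times G'$-invariant, *test functions are assumed $G$-invariant until §7*.

### Parameters

In the following table $i<j$, and $m_1<m_2<\cdots$ are the exponents occurring in the Taylor series of $E$.

| $G$ | positive roots | $\rho_1$ | $E(t)$ | $m_1,m_2,\dots$ |
|---|---|---|---|---|
| $U_l$ | $x_i-x_j$ | $(l-1)/2$ | $e^{-it}$ | $0,1,2,\dots$ |
| $O_{2l}$ | $x_i\pm x_j$ | $l-1$ | $\cos t$ | $0,2,4,\dots$ |
| $O_{2l+1}$ | $x_i\pm x_j,\ x_j$ | $l-\frac12$ | $\sin t$ | $1,3,5,\dots$ |
| $Sp_l$ | $x_i\pm x_j,\ 2x_j$ | $l$ | $\sin t$ | $1,3,5,\dots$ |

The half sum $\rho$ of the positive roots has coordinates $\rho_j=\rho_1-j+1$. The product $D(x)$ of the positive roots equals $c\det[x_j^{m_i}]$. It has degree $m_l\le2\rho_1$ in each variable.

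The Weyl group $\mathcal W$ of $G$ consists of the permutations if $\mathbb D=\mathbb C$, and of all signed permutations otherwise. Define $\varepsilon$ by $D(sx)=\varepsilon(s)D(x)$. A function transforming by $\varepsilon$ is called *skew*.

Let $\lambda$ be the highest weight of $\sigma$, taken with $\lambda_l\ge0$ for $O_d$. The Harish-Chandra parameter of $\Pi$ is $\mu_j=\lambda_j+\rho_j+\frac12(n_+-n_-)$. Put
$$\delta=\tfrac N2-\rho_1,\qquad a_j=1-\delta-\mu_j,\qquad b_j=1-\delta+\mu_j,$$
$$R_j(z)=(1+z)^{-a_j}(1-z)^{-b_j}.$$
Both $2\delta$ and $a_j=j-n_+-\lambda_j$ are integers. So $R_j$ is a rational function of degree $2\delta-2$. Let $q_j$ be its polynomial part. With empty sums equal to zero, define
$$P_{a,b}(y)=\sum_{k=0}^{b-1}\frac{a(a+1)\cdots(a+k-1)}{k!\,(b-1-k)!}\,2^{-a-k}y^{b-1-k},$$
$$p_j(y)=\begin{cases}e^{-y}P_{a_j,b_j}(y),&y>0,\\ e^{y}P_{b_j,a_j}(-y),&y<0,\end{cases}\qquad u_j=p_j+q_j(-\partial)\delta_0 .$$
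Here $\delta_0$ is the Dirac measure. These are the distributions of [1, Theorem 40], up to a factor $2\pi$ and a scaling of $y$ that we have absorbed in $\tau$. We keep that theorem's convention for $a_j,b_j$ throughout; Theorem 43 of [1] interchanges the two letters.

### Orbital integrals

If $l\le l'$, the *orbital integral* $F_\phi$ is the skew function on $\mathfrak h$ such that
$$\int_W\psi(\tau(w))\phi(w)\,dw=\int_{\mathfrak h}\psi(y)D(y)F_\phi(y)\,dy \tag{3}$$
for all bounded invariant Borel functions $\psi$ on $\mathfrak g$. In rank $0$ this means $F_\phi=\int_W\phi$.

If $l>l'$, put $Y=\mathbb R_{>0}^{l'}$ and $\mathcal W'=S_{l'}$ for $\mathbb D\ne\mathbb C$. For $\mathbb D=\mathbb C$ put $Y=\mathbb R_{>0}^p\times\mathbb R_{<0}^q$ and $\mathcal W'=S_p\times S_q$. For $w$ of rank $d'$, the matrix $\tau(w)$ is conjugate to $(y,0)\in\mathfrak h$, where $y=y(w)\in Y$ is unique modulo $\mathcal W'$.

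Let $D_*(y)$ be the product, at $(y,0)$, of the positive roots not identically zero on $Y\times\{0\}$. Then $F_\phi$ is the $\mathcal W'$-skew function on $Y$ such that
$$\int_W\psi(y(w))\phi(w)\,dw=\int_Y\psi(y)D_*(y)F_\phi(y)\,dy \tag{4}$$
for all bounded $\mathcal W'$-invariant Borel functions $\psi$.

These identities determine $F_\phi$ almost everywhere, and we prove existence below. They disintegrate Lebesgue measure along $w\mapsto \operatorname{Ad}(G)\tau(w)$. By Witt's theorem, the matrices of maximal rank in a fibre of this map form one $G\times G'$-orbit, whence the name.

Up to a constant, $F_\phi$ is the function $f_\phi$ of [1, Definition 10]. Indeed, the orbit measures there are normalized by the Weyl integration formula on $W$. That formula, applied to $(\psi\circ\tau)\phi$, is (3) or (4). We use this only to match notation.

For $G=O_d$, let $W_\flat\subset W$ consist of the matrices with last row zero. It is the space of the pair $(O_{d-1},G')$, whose objects carry the mark $\flat$.

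**Theorem 1.** *Let $\Pi$ be any genuine irreducible representation of $\widetilde G$.*

**(a)** *Let $l\le l'$. Then $F_\phi$ is supported in $\mathfrak h\cap\tau(W)$, and $\partial^\alpha F_\phi$ is bounded and continuous on $\mathfrak h$ whenever $\max_j\alpha_j\le2\delta-2$. Moreover*
$$f_\Pi(\phi)=C\,\langle u_1\otimes\cdots\otimes u_l,F_\phi\rangle+C_\flat\,\langle u_1\otimes\cdots\otimes u_{l_\flat},F_{\phi|W_\flat}\rangle,\qquad C\neq0. \tag{5}$$
*The second term is present, with $C_\flat\ne0$, exactly when $G=O_d$ and $\operatorname{tr}\sigma$ is not supported in $-SO_d$.*

**(b)** *Let $l>l'$, and let $\rho''\in\mathbb R^{l-l'}$ be the half sum of positive roots of $U_{d-d'}(\mathbb D)$. Then $f_\Pi=0$ unless every coordinate of $\rho''$ is a coordinate of $\mu$. In that case let $j_1<\dots<j_{l'}$ index the other coordinates of $\mu$. Then $f_\Pi$ is the locally integrable function*
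$$f_\Pi(w)=C\,\frac{\det[p_{j_a}(y_b)]_{a,b\le l'}}{D_*(y)},\qquad y=y(w), \tag{6}$$
*and*
$$f_\Pi(\phi)=C\,|\mathcal W'|\int_Y\prod_{a=1}^{l'}p_{j_a}(y_a)\,F_\phi(y)\,dy. \tag{7}$$
*If $G$ is connected, $C\ne0$. If $G=O_d$, then $C\neq0$ for one of $\sigma$, $\sigma\otimes\det$, and $C=0$ for the other.*

The hypothesis of [1] that the character is supported on the identity component removes the second term of (5). For odd $d$ that hypothesis never holds, and the formula of [1] gives the first term.

## 3. Preliminary formulas

Write $G^0$ for the identity component. Let $f^0$ be the part of the integral (2) over $-G^0$, and put $f^1=f_\Pi-f^0$. Thus $f^1=0$ unless $G=O_d$. Define the invariant function
$$I_\phi(X)=\int_We^{-iX\cdot\tau(w)}\phi(w)\,dw\qquad(X\in\mathfrak g).$$

**Lemma 2.** *We have*
$$f^0(\phi)=c\int_{\mathfrak h}\prod_{j=1}^lR_j(ix_j)\;D(x)I_\phi(x)\,dx. \tag{8}$$

*Proof.* Put $t_\theta=\exp\sum\theta_jJ_j$ and $\Delta(\theta)=\prod_{\alpha>0}\sin(\alpha(\theta)/2)$. The function $\Phi(g)=T_{-g^{-1}}(\phi)$ is a class function on $G$, and $\sigma(-1)=\pm1$. Weyl's integration and character formulas give
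$$f^0(\phi)=\pm\int_{G^0}\operatorname{tr}\sigma(g)\,\Phi(g)\,dg=c\int_{(-\pi,\pi)^l}e^{i(\lambda+\rho)\cdot\theta}\Delta(\theta)\Phi(t_\theta)\,d\theta. \tag{9}$$
Indeed, all terms of the Weyl numerator contribute equally. If $\sigma|_{G^0}$ has two constituents, they are conjugate under $G$ and also contribute equally.

Substitute $x_j=\tan(\theta_j/2)$, so that $1\pm ix_j=\langle x_j\rangle e^{\pm i\theta_j/2}$. The addition formula for the sine gives
$$\Delta(\theta)\,d\theta=2^lD(x)\prod_j\langle x_j\rangle^{-2\rho_1-2}\,dx. \tag{10}$$
For $g=-t_\theta^{-1}$ we have $(g+1)(g-1)^{-1}=-x$. So (1) gives
$$\Phi(t_\theta)=2^{-n}\prod_j(1+ix_j)^{n_+}(1-ix_j)^{n_-}\;I_\phi(x).$$
The factors involving only $x_j$ multiply to
$$e^{i\mu_j\theta_j}\langle x_j\rangle^{2\delta-2}=R_j(ix_j). \tag{11}$$
This proves (8). ∎

Next, we claim that
$$\langle u_j,e^{ixy}\rangle_y=R_j(ix). \tag{12}$$
To see this, expand $R_j$ in partial fractions. Writing $1+z=2-(1-z)$ shows that its principal part at $z=1$ is
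$$\sum_{k=0}^{b_j-1}\frac{a_j(a_j+1)\cdots(a_j+k-1)}{k!}\,2^{-a_j-k}(1-z)^{k-b_j}=\int_0^\infty p_j(y)e^{zy}\,dy\qquad(z\in i\mathbb R).$$
Symmetrically, its principal part at $z=-1$ is the integral over $y<0$. Its polynomial part is $\langle q_j(-\partial)\delta_0,e^{zy}\rangle$. This proves (12).

Finally, for $x\in\mathfrak h$ and $Z\in\mathfrak g$, put $K(x,Z)=D(x)\int_Ge^{-ix\cdot gZg^{-1}}dg$. Harish-Chandra's formula [9, Theorem 2] states that, for $y\in\mathfrak h$,
$$K(x,y)D(y)=c\sum_{s\in\mathcal W}\varepsilon(s)e^{-ix\cdot sy}=c\det[E(x_jy_k)]_{j,k\le l}. \tag{13}$$
For $O_d$ one averages the connected formula over the two components.

## 4. Orbital integrals by Fourier inversion

Put $\eta=N-m_l$. The table shows that $\eta\ge2\delta$, and that $\eta\ge1$ if $l\le l'$.

**Lemma 3.** *Let $l\le l'$. Then $F_\phi$ exists, lies in $L^2(\mathfrak h)$, and is supported in the closure of $\tau(\operatorname{supp}\phi)$. Its Fourier transform is*
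$$\int_{\mathfrak h}F_\phi(y)e^{-ix\cdot y}dy=c\,D(x)I_\phi(x) \tag{14}$$
*in the $L^2$ sense. If $\max_j\alpha_j\le\eta-2$, then $x^\alpha DI_\phi$ is integrable, so $\partial^\alpha F_\phi$ is bounded and continuous.*

*Proof.* We have $x\cdot\tau(w)=\sum_j x_jB_j(w_j)$, where $B_j$ is a nondegenerate quadratic form on $W_j\cong\mathbb R^{2N}$. By Fresnel's formula, the Fourier transform of $e^{-ix_jB_j}$ has constant modulus $c|x_j|^{-N}$.

Apply Parseval's formula in those $W_j$ for which $|x_j|\ge1$, and bound the other exponentials by $1$. All partial Fourier transforms of $\phi$ are integrable, so $|I_\phi(x)|\le C_\phi\prod_j\langle x_j\rangle^{-N}$. Hence
$$|D(x)I_\phi(x)|\le C'_\phi\prod_j\langle x_j\rangle^{-\eta}. \tag{15}$$
Thus $DI_\phi$ is the Fourier transform of a skew function $F\in L^2(\mathfrak h)$. The integrability of $x^\alpha DI_\phi$ also follows from (15).

It remains to show that a fixed multiple of $F$ satisfies (3). Let $\psi\in C_c^\infty(\mathfrak g)$ be invariant, and put $\check\psi(X)=\int_{\mathfrak g}\psi(Z)e^{iX\cdot Z}dZ$. Weyl's formula $\int_{\mathfrak g}h=c\int_{\mathfrak h}hD^2$ for invariant $h$, together with (13), gives
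$$D(x)\check\psi(x)=c\int_{\mathfrak h}D(y)\psi(y)e^{ix\cdot y}dy .$$
By Fourier inversion on $\mathfrak g$, Weyl's formula, and Plancherel's theorem on $\mathfrak h$,
$$\int_W(\psi\circ\tau)\,\phi=c\int_{\mathfrak g}\check\psi\, I_\phi=c\int_{\mathfrak h}(D\check\psi)(DI_\phi)=c\int_{\mathfrak h}\psi DF .$$
Such functions $\psi$ determine Radon measures on $\mathfrak g/G=\mathfrak h/\mathcal W$. This proves (3), which implies the support statement. ∎

The range $\max_j\alpha_j\le\eta-2$ is exactly the range in [1, Theorem 17]. The set $\tau(W)$ is closed, being defined by upper bounds on rank or on the indices of inertia. So these derivatives also vanish on the boundary of $\mathfrak h\cap\tau(W)$.

## 5. Proof of Theorem 1(a)

The support and regularity statements follow from Lemma 3, since $2\delta\le\eta$. We claim that
$$\int_{\mathfrak h}\prod_jR_j(ix_j)\,D(x)I_\phi(x)\,dx=c\,\langle u_1\otimes\cdots\otimes u_l,F_\phi\rangle. \tag{16}$$

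If $2\delta-2<0$, then $u_j=p_j\in L^2$. In this case (16) is Plancherel's theorem, by (12) and (14).

Otherwise, each $u_j$ is a sum of derivatives of finite measures, of orders at most $2\delta-2\le\eta-2$. By Lemma 3 we may apply $u_1\otimes\cdots\otimes u_l$ under the integral sign in
$$F_\phi(y)=c\int_{\mathfrak h} D(x)I_\phi(x)e^{ix\cdot y}dx.$$
Then (12) gives (16).

By (8) and (16), $f^0$ is the first term of (5). This proves Theorem 40 of [1].

**The second component.** Let $G=O_d$ and $H=G\setminus(-SO_d)$. Put
$$h_\theta=\operatorname{diag}(-t^\flat_\theta,1)\in H,\qquad \Lambda(\theta)=\Delta_\flat(\theta)\prod_{j\le l_\flat}\cos(\theta_j/2).$$
Unless $\operatorname{tr}\sigma$ vanishes on $H$, every continuous class function $\Psi$ on $G$ satisfies
$$\int_H\operatorname{tr}\sigma(g)\Psi(g)\,dg=c\int_{(-\pi,\pi)^{l_\flat}}\prod_{j\le l_\flat}e^{i\mu_j\theta_j}\;\Lambda(\theta)\Psi(h_\theta)\,d\theta. \tag{17}$$

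For odd $d$ we have $H=SO_d$, and (17) is the second equality of (9) with every $\theta_j$ shifted by $\pi$.

For $d=2l$ we use Weyl's formulas on the improper component [8, Ch. VII, §9]. They say that class functions on $H$ are integrated with density $c\Lambda(\theta)^2$. They also say that the character vanishes on $H$ if $\lambda_l>0$, while for $\lambda_l=0$,
$$\operatorname{tr}\sigma(h_\theta)=c\det[\sin\mu_i\theta_j]_{i,j<l}\big/\Lambda(\theta).$$
Since $\Lambda$ is alternating and odd in each variable, expanding the determinant gives (17).

Take $\Psi(g)=T_{g^{-1}}(\phi)$. By (1), $\Psi(h_\theta)$ is the function $\Phi(t_\theta^\flat)$ of Lemma 2 for $O_{d-1}$ and $\phi|W_\flat$. Make the same substitution as there. We have $2\delta_\flat=2\delta+1$, and the factor $\cos(\theta_j/2)=\langle x_j\rangle^{-1}$ cancels this shift. Thus the same functions $R_j$ appear:
$$f^1(\phi)=c\int_{\mathfrak h_\flat}\prod_{j\le l_\flat}R_j(ix_j)\,D_\flat(x)I_{\phi|W_\flat}(x)\,dx .$$
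Since $l_\flat\le l'$ and $2\delta\le\eta_\flat$, the proof of (16) applies. It gives the second term of (5). ∎

## 6. Proof of Theorem 1(b)

Let $k=l-l'>0$. Double primes refer to $U_{d-d'}(\mathbb D)$, which has rank $k$ and the same type as $G$. The table gives
$$\rho''_1=-\delta,\qquad m_k\le-2\delta. \tag{18}$$

**Step 1: integrability.** Let $W_0=M_{d'}(\mathbb D)\subset W$ consist of the matrices supported in the top $d'$ rows. It is the space of the equal rank pair $(U_{d'}(\mathbb D),G')$, with root product $D_0$. Write $\det_{\mathbb R}$ for the real determinant on $\mathbb D^{d'}$. For $G$-invariant $\Psi\ge0$,
$$\int_W\Psi(w)\,dw=c\int_{W_0}\Psi(w)\,|{\det}_{\mathbb R}w|^{d-d'}dw. \tag{19}$$
Indeed, the matrices of rank $d'$ form one orbit of $G\times GL_{d'}(\mathbb D)$. After averaging the right-hand measure over $G$, both measures are relatively invariant on this orbit, with the same multiplier $|\det_{\mathbb R}|^d$. Hence they are proportional.

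Put $r=d-d'$ for $\mathbb D=\mathbb R,\mathbb C$, and $r=2(d-d')$ for $\mathbb D=\mathbb H$. The table gives $D_*(y)=D_0(y)\prod_jy_j^r$. Taking determinants in $\tau(w)=c\,w\Omega w^*$ gives $|\det_{\mathbb R}w|^{d-d'}=c\prod_j|y_j|^r$ on $W_0$.

So (19) and Lemma 3 for $W_0$ prove (4), with $F_\phi=cF_{\phi|W_0}$ on $Y$. For compactly supported $\phi\ge0$ they also give
$$\int_W\frac{\phi(w)}{|D_*(y(w))|}\,dw=c\int_{\mathbb R^{l'}}|F_{\phi|W_0}(y)|\,dy<\infty,$$
because $F_{\phi|W_0}$ is a compactly supported $L^2$ function.

Thus $1/|D_*(y(w))|$ is locally integrable. Being homogeneous, it is integrable against every Schwartz function. In particular, $F_\phi\in L^1(Y)$ for all $\phi$.

**Step 2: a determinant.** Apply (13) at the point $(y,y'')$, where $D_*(y)\ne0$. Expand the last $k$ columns in Taylor series, divide by $D''(y'')=c\det[(y_j'')^{m_i}]$, and let $y''\to0$ along a generic ray. This gives, with $y=y(w)$,
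$$K(x,\tau(w))=\frac c{D_*(y)}\det\big[E(x_jy_1),\dots,E(x_jy_{l'}),\ x_j^{m_1},\dots,x_j^{m_k}\big]_{j\le l}.$$
Insert $D(x)I_\phi(x)=\int_WK(x,\tau(w))\phi(w)\,dw$ in (8). By (18),
$$|R_j(ix)|\,\langle x\rangle^{m_k}\le\langle x\rangle^{-2}. \tag{20}$$
Together with Step 1, this justifies Fubini's theorem. Integrating row by row, we find that $f^0$ is the function
$$f^0(w)=\frac c{D_*(y)}\det\left[\Big(\int_{\mathbb R} R_j(ix)E(xy_b)\,dx\Big)_{b\le l'}\ \middle|\ \Big(\int_{\mathbb R} R_j(ix)x^{m_a}dx\Big)_{a\le k}\right]_{j\le l}. \tag{21}$$

**Step 3: the determinant is block triangular.** Call row $j$ *special* if $\mu_j$ is a coordinate of $\rho''$. The $\mu_j$ are distinct, so there are at most $k$ special rows.

All $\mu_j$ lie in $\rho_1''+\mathbb Z$, and $\mu_j\ge\rho_l=\rho''_k$ if $\mathbb D\ne\mathbb C$. Hence a nonspecial row satisfies one of two conditions:

- $\mu_j\ge\rho_1''+1$, so that $a_j\le0$;
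- $\mathbb D=\mathbb C$ and $\mu_j\le-\rho''_1-1$, so that $b_j\le0$.

In either case $R_j(ix)$ has no pole in one of the half-planes $\pm\operatorname{Im}x\geq0$. By (20) and Cauchy's theorem, the last $k$ entries of that row vanish. Therefore $f^0=0$ unless there are exactly $k$ special rows.

If there are $k$ special rows, the matrix in (21) is block triangular after reordering its rows. By (10) for $U_{d-d'}(\mathbb D)$, (11) and (18), the special block has determinant
$$c\int_{\mathbb R^k}\prod_{j\text{ special}}R_j(ix_j)\,D''(x)\,dx=c\int_{(-\pi,\pi)^k}e^{i\rho''\cdot\theta}\Delta''(\theta)\,d\theta .$$
This is nonzero by Weyl's denominator formula.

In a nonspecial row, $p_j$ is supported on the half-line containing $\mu_j$. Also $q_j=0$, so (12) and Fourier inversion give $\int R_j(ix)e^{-ixy}dx=2\pi p_j(y)$. If $\mathbb D\ne\mathbb C$, then $y_b>0$ and $p_j(-y_b)=0$. In all cases, therefore, the other block is $c\,[p_{j_a}(y_b)]$. This proves (6) for $f^0$, with a nonzero constant.

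By (4) and Step 1, $f^0(\phi)=C\int_Y\det[p_{j_a}(y_b)]F_\phi(y)\,dy$. By the supports of the $p_j$, only permutations in $\mathcal W'$ can contribute to this determinant on $Y$. Their integrals are equal because $F_\phi$ is skew. This proves (7) for $f^0$.

**Step 4: from $f^0$ to $f_\Pi$.** Only $G=O_d$ remains. Suppose that both $\sigma$ and $\sigma\otimes\det$ occurred in $\operatorname{Sym}(W)$. Then $\det$ would occur in $\overline{\operatorname{Sym}(W)}\otimes\operatorname{Sym}(W)$, the space of complex polynomials on the real vector space $W$. But $d>d'$, so every $w$ is fixed by a reflection. A polynomial transforming by $\det$ therefore vanishes, a contradiction.

The distributions (2) for $\sigma$ and $\sigma\otimes\det$ are $f^0+f^1$ and $(-1)^d(f^0-f^1)$. One of them is zero, so the other is $\pm2f^0$. ∎

## 7. The dilation limit and the wave front set

This section proves the main application in [1], independently of §§3–6. It uses the standard method of semiclassical measures. Measuring the size of $\Pi'$ by a module of covariants is familiar from [13].

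The second moment map $\tau'(w)=\Omega w^*w\in\mathfrak g'$ is $G$-invariant and $G'$-equivariant. It is proper, because $|w|^2=\operatorname{Re}\operatorname{tr}(\Omega^{-1}\tau'(w))$.

Let $m$ be the minimum of $d$ and the Witt index of $\Omega$. By Witt's theorem, the $G\times G'$-orbits in $\tau^{-1}(0)$ are $\mathcal O_0,\dots,\mathcal O_m$, where $\mathcal O_k$ consists of the matrices of rank $k$ with isotropic row space. The orbits $\mathcal O'_k=\tau'(\mathcal O_k)$ with $k<m$ lie in the boundary of $\mathcal O'_m$, so they have smaller dimension.

**Theorem 4.** *If $f_\Pi\ne0$, there are $C\ne0$ and a nonzero positive invariant measure $\nu$ on $\mathcal O_m$ such that*
$$\lim_{t\to0+}t^{\dim\mathcal O'_m}f_\Pi(\phi(t\,\cdot))=C\nu(\phi)\qquad(\phi\in\mathcal S(W)).$$

*Proof.* It suffices to treat the Weyl symbol $S$ of $P$. Let $e_w=e^{-\pi|w|^2/2}\exp(\sqrt\pi\,w)$ be the unit coherent state. Its Wigner function is a translate of $\gamma(w)=2^ne^{-2\pi|w|^2}$ [7]. Hence
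$$Q(w):=(S*\gamma)(w)=\|Pe_w\|^2\ge0 .$$
Let $\kappa$ be the Krull dimension of $A=\operatorname{Sym}(W)^G$. For $0<t\le1$ put $S_t(\phi)=t^{2\kappa}S(\phi(t\,\cdot))$, and define $Q_t$ likewise.

*(i) Growth.* The $\sigma$-isotypic part $M=\bigoplus_iM_i$ of $\operatorname{Sym}(W)$ is a nonzero torsion-free $A$-module. It is finitely generated by Hilbert's theorem. So its Hilbert series has a pole of order $\kappa$ at $1$.

The degree $i$ part of $\exp(\sqrt\pi\,w)$ is homogeneous in $w$, and $\int_W|e_w\rangle\langle e_w|\,dw=1$. Therefore, for some $c_0>0$,
$$\int_WQ(w)e^{-\pi r|w|^2}dw=\sum_i\dim M_i\,(1+r)^{-i-n}\sim c_0r^{-\kappa}\qquad(r\to0+).$$
Taking $r=t^2/R^2$ shows that $Q_t$ gives mass $O(R^{2\kappa})$ to the ball of radius $R\ge1$, uniformly in $t$. Thus every sequence $t\to0$ has a subsequence along which $Q_t$ converges in $\mathcal S'(W)$ to a positive measure $\nu$, and
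$$\nu(e^{-\pi r|w|^2})=c_0r^{-\kappa}\qquad(r>0). \tag{22}$$

*(ii) $S_t$ has the same limit.* With $L=-\nabla^2/8\pi$ we have $Q_t(\phi)=S_t(e^{-t^2L}\phi)$. Put $\phi_t=\sum_{i<B}(t^2L)^i\phi/i!$. Taylor's formula gives $e^{-t^2L}\phi_t-\phi=O(t^{2B})$ in $\mathcal S(W)$.

Since $S$ is tempered, $S_t$ is bounded by a fixed Schwartz seminorm times a fixed power of $1/t$. So for large $B$,
$$S_t(\phi)=Q_t(\phi_t)+o(1)=Q_t(\phi)+o(1),$$
where the last step uses (i). In particular, $\nu$ is $G\times G'$-invariant.

*(iii) Support.* Let $X\in\mathfrak g$ and $a=e^{JX}$. The action of $a$ on $\operatorname{Sym}(W)$ commutes with $P$. On $M$ it is a direct sum of copies of $e^{i\,d\sigma(X)}$. Hence
$$Q(w)\le\|e^{-i\,d\sigma(X)}\|^2\,e^{\pi(|aw|^2-|w|^2)} .$$
If $\tau(w_0)\ne0$, we can choose $X$ with $|aw_0|<|w_0|$, since the differential of $X\mapsto|e^{JX}w_0|^2$ at $0$ is $-2\langle Xw_0,w_0\rangle$. Then $Q(w/t)$ is exponentially small near $w_0$. So $\nu$ is supported in $\tau^{-1}(0)$.

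*(iv) Identification.* The measure $\tau'_*(\nu|_{\mathcal O_k})$ is invariant, hence a multiple of the Liouville measure of $\mathcal O_k'$. The latter scales with exponent $\frac12\dim\mathcal O'_k$. Since $|w|^2$ is linear in $\tau'(w)$, formula (22) becomes
$$c_0r^{-\kappa}=\sum_{k\le m}\beta_k\,r^{-\frac12\dim\mathcal O'_k},\qquad \beta_k=\int_{\mathcal O_k}e^{-\pi|w|^2}d\nu\ge0. \tag{23}$$

The Kempf–Ness theorem [11] says that the quotient map $W\to W/\!/G_{\mathbb C}$ separates the $G$-orbits in $\tau^{-1}(0)$. So $\tau'|_{\mathcal O_m}$ factors semialgebraically through a variety of real dimension $2\kappa$. Hence $\dim\mathcal O_m'\le2\kappa$.

Now (23) forces $2\kappa=\dim\mathcal O'_m$, $\beta_m=c_0$, and $\beta_k=0$ for $k<m$. Thus $\nu$ is the unique invariant measure on $\mathcal O_m$ satisfying (22). It is nonzero and independent of the subsequence. ∎

**Corollary 5.** *If $\Pi$ occurs in the Weil representation and $\Pi'$ is its Howe dual, then $WF(\Pi')=\tau'(\tau^{-1}(0))=\overline{\mathcal O'_m}$.*

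*Proof.* We use the Fourier convention of [1] and, as there, Przebinda's character formula [6, Theorem 6.7]. It says that, in Cayley coordinates near $1$, the character $\Theta_{\Pi'}$ is a smooth nonvanishing function times the Fourier transform of $v=\tau'_*f_\Pi$.

The distribution $v$ is supported in the closed cone $\tau'(W)$, so $WF(\Pi')\subset\tau'(W)$ [12, Lemma 8.1.7]. Since $\Pi'$ has an infinitesimal character, $WF(\Pi')$ consists of nilpotent elements [12, Theorem 8.3.1]. If $\Omega w^*w$ is nilpotent, so is the skew-hermitian matrix $w\Omega w^*$, which must then vanish. This proves one inclusion.

For the other we argue as in [1, Appendix D]. By Theorem 4, the rescaled distributions $\psi\mapsto t^\kappa v(\psi(t\,\cdot))$ tend to $C\tau'_*\nu$. Localizing the character at $1$ replaces $v$ by $v*\zeta$, where $\zeta$ is Schwartz and $\int\zeta=1$. After rescaling, $\zeta$ is an approximate identity on Schwartz space. By the Banach–Steinhaus theorem, $v*\zeta$ has the same rescaled limit as $v$. Hence it is not rapidly decreasing in any open cone meeting $\mathcal O'_m\setminus\{0\}$. ∎
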